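\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Spectral Triples from Lie Group Actions:\\ Dimension, Weyl's Law and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
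\maketitle

\section{Introduction}

Let $G$ be a connected Lie group of dimension $n$ which acts on a unital $C^*$-algebra $A$ and preserves a faithful tracial state $\tau$. A basis of its Lie algebra gives derivations $\partial_1,\dots,\partial_n$, and with them the operator
\[
D=\sum_j i\partial_j\otimes\gamma_j\quad\text{on }L^2(A,\tau)\otimes\C^N,\qquad N=2^{\lfloor n/2\rfloor},
\]
where the $\gamma_j$ are selfadjoint Clifford generators. For compact $G$ such operators occur in Rieffel \cite{Ri2}. Chakraborty and Sinha \cite{CS} proposed $D$ as a general source of spectral triples. Their main theorem concerns the quantum Heisenberg manifolds of \cite{Ri1}: for a one-parameter family of bases, $D$ gives a spectral triple of dimension 3. They also study its hypertrace and its K-homology class. Berge, Kang and Luef \cite{BKL} gave a detailed construction of these triples, Gabriel \cite{Ga} computed the cyclic pairings, and Li \cite{Li} obtained quantum metrics on a wider family of deformed homogeneous spaces. The closest general result is that of Gabriel and Grensing \cite{GG}: for an ergodic action of a {\it compact} group, $D$ is $n^+$-summable. It rests on the multiplicity bound of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS}. For noncompact $G$ there is no Peter--Weyl theory, and the resolvent need not be compact, as a Kronecker flow shows.

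We prove that compactness of the resolvent, which belongs to the definition of a spectral triple, is the only condition needed, for every connected Lie group. It forces $n^+$-summability. For ergodic actions it holds exactly when $D$ defines a compact quantum metric space, and it makes the trace property of $\tau$ automatic.

The main result, Theorem \ref{main}, gives the exact dimension. Suppose that the resolvent is compact and the action is ergodic, or just ergodic on the centre of $M=A''$. Then $M$ is induced from an action of a cocompact subgroup $H$ on a finite factor. Let $\fk$ consist of the elements of the Lie algebra of $H$ which act on that factor by inner derivations, and put $d=n-\dim\fk$. Then
\[
\Tr(ae^{-tD^2})\sim\sum_{j\ge0}t^{j-d/2}\,\tau(ac_j)\qquad(a\in A),
\]
with $c_0$ positive, central and invertible. If $d\geq1$, the number of eigenvalues of $|D|$ up to $\lambda$ is
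\[
\frac{\tau(c_0)}{\Gamma(1+d/2)}\,\lambda^d+O(\lambda^{d-1}).
\]
This remainder is optimal, as the spheres show. When $d=n$, as for the quantum Heisenberg manifolds, we also prove a trace formula of Selberg type. From it we deduce that $D$ implements Poincar\'e duality in KK-theory, so that its K-homology class has infinite order.

Section 2 fixes notation. In section 3 we find a substitute for the multiplicity bound of \cite{HLS}. In section 4 we show that the character of $L^2(A,\tau)$ is a positive measure on $G$, and we determine it near the identity when $M$ is a factor. The dimension is computed in section 5. Sections 6 and 7 treat the trace formula and the K-homology class, and we end with the quantum Heisenberg manifolds.

\section{The dynamical system}

Throughout, $\alpha$ is a strongly continuous action of $G$ on $A$, and $\tau$ is an invariant state which is faithful on the weak closure $M$ of $A$ in $\cH=L^2(A,\tau)$. From Theorem \ref{crit} onwards $\tau$ is a trace. We identify $A$ and $M$ with subspaces of $\cH$, and $U$ is the unitary representation of $G$ on $\cH$.

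\medskip\noindent
Notation: The basis $X_1,\dots,X_n$ of the Lie algebra $\fg$ is orthonormal for a right invariant metric on $G$. We write $|g|$ for the distance to $e$, and $B_r=\{|g|<r\}$. The left Haar measure $dg$ agrees with the Riemannian density at $e$, and $\md$ is the modular function. Put $U(f)=\int f(g)U_g\,dg$, $\alpha_f=\int f(g)\alpha_g\,dg$ and $f^x(g)=f(xgx^{-1})$. The generator of $X\in\fg$ is $\partial_X$, and $\Delta=-\sum\partial_j^2$. Smooth vectors are denoted $A^\infty$ and $\cH^\infty$. An estimate containing an unspecified $q$ holds for every $q$, with a constant depending on $q$.

\medskip
The operator $\Delta$ is essentially selfadjoint on $\cH^\infty$. For an integer $s\geq0$, the domain $\cH^s$ of $(1+\Delta)^{s/2}$ is the space of $C^s$ vectors, and its norm $\|\xi\|_{(s)}$ is equivalent to $\sum_{|I|\le s}\|\partial_I\xi\|_2$ (see \cite{Ro}).

\begin{lem}\label{basic}
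$D$ is selfadjoint on $\cH^1\otimes\C^N$, and $[D,a]=\sum i\partial_j(a)\otimes\gamma_j$ for $a\in A^\infty$. The resolvent of $D$ is compact iff $U(f)$ is compact for all $f\in C_c(G)$. In that case the ordered eigenvalues of $|D|$ and $\Delta^{1/2}\otimes1$ differ by a bounded amount.
\end{lem}
\pf The difference $D^2-\Delta\otimes1$ has order one. By the Kato--Rellich theorem $D^2$, and hence $D$, is essentially selfadjoint on smooth vectors. Also $\|D\xi\|-\|\Delta^{1/2}\xi\|=O(\|\xi\|)$. This gives the domain and, by min-max, the comparison of eigenvalues. The resolvent is compact iff $\cH^1\to\cH$ is compact. Finally, $U(f)$ maps $\cH$ into $\cH^1$ for smooth $f$, and $\|U_g\xi-\xi\|\le|g|\,\|\Delta^{1/2}\xi\|$. \qed

\begin{dfn}
The system is called discrete if $D$ has compact resolvent. Then $\cN(\lambda)$ denotes the number of eigenvalues of $|D|$ in $[0,\lambda]$, with multiplicity.
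\end{dfn}

Let $D_G$ and $\Delta_G$ be the operators formed from the left regular representation. They are elliptic, and their wave equations have unit propagation speed. Suppose that $F$ is bounded and smooth, with $\supp\hat F\subset(-\epsilon,\epsilon)$. Uniqueness for the wave equation gives, in every unitary representation,
\begin{equation}\label{transfer}
F(D)=U(k),\qquad k=F(D_G)\delta_e,\qquad \supp k\subset B_\epsilon .
\end{equation}
The same holds for $\Delta^{1/2}$ when $F$ is even. If $F$ is a Schwartz function, $k$ is smooth.

\section{A criterion for spectral triples}

\begin{lem}\label{dom}
Let the system be discrete. For each compact $Q\subset G$ there is $C_Q$ such that $C_Q\tau(\cdot)1-\int_Q\alpha_g\,dg$ is completely positive on $M$.
\end{lem}
\pf We work in $M_k\otimes M$, in standard form on $L^2(M_k)\otimes\cH$, and put $E=\mathrm{id}\otimes\tau$. No constant will depend on $k$. Fix a probability density $w\in C_c(G)$. Given a normal state $\psi$, let $\xi$ be the vector of the natural cone which represents $\int w(g)\,\psi\circ\alpha_{g^{-1}}\,dg$. The Powers--St\o rmer inequality \cite{Ha} gives
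\[
\|U_h\xi-\xi\|^2\le\|w(h^{-1}\cdot)-w\|_{L^1}.
\]
So, given $\epsilon>0$, there is $f$ with $\|\xi-U(f)\xi\|<\epsilon/2$ for all $k$ and $\psi$. Approximate $U(f)$ within $\epsilon/2$ by an operator of finite rank with range in $M'1$. Then $\xi$ lies within $\epsilon$ of a finite sum $\sum\xi_i\otimes x_i1$, where the $x_i\in M'$ are fixed and the $\xi_i$ are uniformly bounded. For $a\ge0$,
\[
\|a^{1/2}(\xi_i\otimes x_i1)\|\le\|x_i\|\,\|\xi_i\|\,\|E(a)\|^{1/2}.
\]
Taking the supremum over $\psi$, we get
\begin{equation}\label{eps}
\Big\|\int w(g)\alpha_{g^{-1}}(a)\,dg\Big\|^{1/2}\le C_\epsilon\|E(a)\|^{1/2}+\epsilon\|a\|^{1/2}.
\end{equation}
Choose $L$ so that $\omega(g)=e^{-L|g|}$ is integrable, and take $a=\alpha_\omega(b)$ with $b\ge0$. Then $\alpha_{g^{-1}}(a)\ge e^{-L|g|}a$. Hence the left side of (\ref{eps}) is at least $c\|a\|^{1/2}$, where $c^2=\int w\omega$. With $\epsilon=c/2$ we obtain $\|\alpha_\omega(b)\|\le C\|E(b)\|$. Apply this to $(E(b)+\eta)^{-1/2}b(E(b)+\eta)^{-1/2}$ and let $\eta\to0$. The result is $\alpha_\omega(b)\le CE(b)\otimes1$. Since $\omega$ is bounded below on $Q$, the lemma follows. \qed

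\begin{lem}\label{hs}
Let the system be discrete. If $f\in C_c(G)$ is supported in $Q$ and $x_1,\dots,x_k\in M$ are orthonormal, then
\[
\sum_i\alpha_f(x_i)\alpha_f(x_i)^*\le C_Q\|f\|_{L^2}^2 .
\]
Moreover $U(f)$ maps $\cH$ boundedly into $A$, we have $\cH^s\subset A$ for even $s>n$, and $\cH^\infty=A^\infty$ as Fr\'echet spaces.
\end{lem}
\pf As in \cite{HLS}, we compare $R^*R$ with $RR^*$ for a row $R$. Take $R=(\alpha_f(x_1),\dots,\alpha_f(x_k))$. By Cauchy--Schwarz and Lemma \ref{dom},
\[
R^*R\le\|f\|_{L^2}^2\int_Q\big(\alpha_g(x_i^*x_j)\big)_{ij}\,dg\le C_Q\|f\|_{L^2}^2 .
\]
So $RR^*$ has the same bound. The case $k=1$ shows that $U(f):\cH\to A$ is bounded. For $2p>n$, a local fundamental solution on $G$ gives $f_1,f_2\in C_c(G)$ with $\xi=U(f_1)(1+\Delta)^p\xi+U(f_2)\xi$. This proves the remaining claims. \qed

\begin{prop}
If the system is discrete and ergodic, then $\tau$ is a trace.
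\end{prop}
\pf Let $f=f_0^**f_0$, where $f_0\in C_c(G)$ is a probability density with $f_0(e)>0$. Invariant vectors lie in $A$, so they are scalars. Hence the positive compact operator $U(f)$ has norm $\theta<1$ on $1^\perp$. The two lemmas give $\|\alpha_f^{j+2}(b)-\tau(b)\|\le C\theta^j\tau(b)$ for $b\ge0$. So some convolution power $w$ of $f$ satisfies $\alpha_w(b)\ge\tau(b)/2$ for all $b\geq0$.

The modular operator commutes with $U$, and so has a basis of eigenvectors in $A^\infty$. Let $V_\mu\ne0$ be its eigenspace in $A^\infty$ for $\mu$. Fix an even $s>n$ and put $\Lambda(\mu)=\inf_{0\neq x\in V_\mu}\|x\|_{(s)}/\|x\|_2$. For $x\in V_\mu$ we have $\mu\|x\|_2^2=\tau(xx^*)\le\|x\|^2$. Thus $\mu\le C\Lambda(\mu)^2$. The elements $y_g=\alpha_g(x)x$ lie in $V_{\mu^2}$, and $\int w\|y_g\|_2^2\,dg\ge\|x\|_2^4/2$. The Leibniz rule, Lemma \ref{dom} and interpolation give
\[
\int w\|y_g\|_{(s)}^2\,dg\le C\sum_{i+j\le s}\|x\|_{(i)}^2\|x\|_{(j)}^2\le C'\|x\|_{(s)}^2\|x\|_2^2 .
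\]
Therefore $\Lambda(\mu^2)\le C\Lambda(\mu)$. It follows that $\mu^{2^j}$ grows at most exponentially in $j$, so $\mu\le1$. Since $V_\mu^*=V_{1/\mu}$, we get $\mu=1$. \qed

\begin{thm}\label{crit}
Let $\tau$ be a trace. The following are equivalent.\\
(a) $(A^\infty,\cH\otimes\C^N,D)$ is a spectral triple, that is, the system is discrete.\\
(b) It is a spectral triple and $\cN(\lambda)=O(\lambda^n)$.\\
(c) The set $\{a\in A^\infty:\|a\|\le1,\ \|[D,a]\|\le1\}$ is precompact in norm.
\end{thm}
\pf Assume (a). Applying $\tau$ in Lemma \ref{hs} gives $\|U(f)\|_{HS}^2\le C_Q\|f\|_{L^2}^2$. Let $f$ be a probability density on $B_{1/(2\lambda)}$ with $\|f\|_{L^2}^2\le C\lambda^n$. On the spectral subspace $\{\Delta\le\lambda^2\}$ we have $\|U(f)\xi\|\ge\|\xi\|/2$. So this subspace has dimension $O(\lambda^n)$, which is (b). Also $\alpha_{f*f}$ is compact on $A$, and $\|a-\alpha_{f*f}(a)\|\le C\lambda^{-1}\|[D,a]\|$. This gives (c).

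If (c) holds, $\alpha_f$ is compact on $A$ for smooth $f$. A compact operator on a Banach space which is symmetric for a continuous inner product extends to a compact operator on the Hilbert space completion \cite{La}. So $U(f)$ is compact when $f=f^*$, and Lemma \ref{basic} gives (a). \qed

\begin{rem}\rm
For an ergodic action, (c) implies that $\{a:\tau(a)=0,\ \|[D,a]\|\le1\}$ is bounded. Otherwise a normalized subsequence would converge to a nonzero invariant element of trace zero. So (c) is then Rieffel's criterion \cite{Ri2} for the metric defined by $D$ to induce the weak* topology on states.
\end{rem}

\section{The character and twisted traces}

From now on the system is discrete and tracial. Let $L_a$ and $R_a$ denote left and right multiplication, and let $(e_i)$ be an orthonormal eigenbasis of $\Delta$. In each seminorm of $A^\infty$ the $e_i$ grow polynomially, while $\alpha_f(e_i)$ decreases rapidly if $f\in C_c^\infty(G)$. For such $f$ the operator $U(f)$ is of trace class, and we define
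\begin{equation}\label{Sdef}
S(f)b=\sum_i\alpha_f(e_i)\,b\,e_i^*,\qquad\text{so that}\qquad \tau(a\,S(f)b)=\Tr(L_aR_bU(f)).
\end{equation}

\begin{prop}\label{pos}
If $f\ge0$ is supported in $Q$, then $0\le S(f)\le C_Q\|f\|_\infty$ on $\cH$. Thus $S$ is a positive operator valued Radon measure on $G$, and the character $\chi(f)=\Tr U(f)=\langle1,S(f)1\rangle$ is a positive measure.
\end{prop}
\pf To a Hilbert--Schmidt operator $\Phi$ on $\cH$ attach the vector $k_\Phi=\sum e_i^*\otimes\Phi(e_i)^\op$ in $L^2(M\bar\otimes M^\op)$. This correspondence is unitary. For a finite sum $z=\sum y_i\otimes x_i^\op$,
\[
(\tau\otimes\tau)(k_\Phi z^*z)=\sum_{i,j}\tau\big(x_i^*\Phi(y_i^*y_j)x_j\big).
\]
So $k_\Phi\ge0$ if $\Phi$ is completely positive. For two such operators, $\Tr(\Psi^*\Phi)=\langle k_\Psi,k_\Phi\rangle\ge0$. Let $\Psi=U(f_j)$ for a positive approximate identity $f_j$. We find that $\Tr\Phi\ge0$ whenever $\Phi$ is completely positive and of trace class. Apply this to $x\mapsto b^*\alpha_f(x)b$ and, using Lemma \ref{dom}, to $x\mapsto b^*(C_Q\|f\|_\infty\tau(x)-\alpha_f(x))b$. \qed

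Put $\chi_b=\langle b,S(\cdot)b\rangle$. For Borel $f$ supported in $Q$, Cauchy--Schwarz gives
\begin{equation}\label{CSch}
\|S(f)b\|_2\le C_Q^{1/2}\|f\|_{L^2(\chi_b)}.
\end{equation}
Fix an even $s>n$. Then $\cH^s\to\cH$ is Hilbert--Schmidt.

\begin{dfn}
For $g\in G$, a $g$-trace is a functional $\phi\in(\cH^s)^*$ such that $\phi(ya)=\phi(a\alpha_g(y))$ for all $a,y\in A^\infty$.
\end{dfn}

\begin{lem}\label{dis}
For $b\in M$ there are $g$-traces $\phi_g^b$, defined $\chi_b$-almost everywhere, such that
\[
\tau(a\,S(f)b)=\int f(g)\phi_g^b(a)\,d\chi_b(g),\qquad \int_Q\|\phi_g^b\|^2\,d\chi_b<\infty\quad(Q\text{ compact}).
\]
In particular $\phi_g:=\phi_g^1$ satisfies $\phi_g(1)=1$.
\end{lem}
\pf By (\ref{CSch}), the measure $\tau(a\,S(\cdot)b)$ has a density whose norm in $L^2(Q,\chi_b)$ is at most $C\|a\|_2$. Summing over an orthonormal basis of $\cH^s$ gives $\phi_g^b$ and the bound. For $y\in A^\infty$ write $f(g)\alpha_g(y)=\sum f_i(g)e_i$, where the $f_i$ decrease rapidly in $C_c^\infty(G)$. Then $U(f)L_y=\sum L_{e_i}U(f_i)$ in trace norm. Hence
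\[
\int f\phi_g^b(ya)\,d\chi_b=\Tr(L_aR_bU(f)L_y)=\int f\phi_g^b(a\alpha_g(y))\,d\chi_b .
\]
Since $A^\infty$ is separable, the lemma follows. \qed

For the rest of this section $M$ is a factor. Let $\fk$ be the set of $X\in\fg$ such that $\partial_X=[h_X,\cdot\,]$ for some $h_X\in M$. We normalize by $\tau(h_X)=0$. Then $h_X$ is unique and skewadjoint, and $\alpha_g(h_X)=h_{\Ad_gX}$. So $\fk$ is an ideal and $h_X\in A^\infty$. For $k=\exp X$ with $X\in\fk$ small, $\alpha_k$ is implemented by $u_k=e^{h_X}$.

\begin{lem}\label{inner}
(i) Every continuous trace on $A^\infty$ is a multiple of $\tau$.\\
(ii) Let $X\in\fg_\C$. If $\tau(a\,\partial_Xy)=\ell(ya-ay)$ for some continuous functional $\ell$ and all $a,y\in A^\infty$, then $X\in\fk_\C$.
\end{lem}
\pf (i) If $\ell$ is a trace and $f\in C_c^\infty(G)$, then $\ell\circ\alpha_f$ is a trace which is bounded on $\cH$. It is given by a central vector, so it is a multiple of $\tau$. Let $f$ tend to $\delta_e$.

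(ii) Normalize by $\ell(1)=0$. By (i), $\ell$ is determined by $X$. As $X$ varies, these functionals form a finite dimensional $G$-invariant space. Composition with $\alpha_f$ is invertible on it for $f$ near $\delta_e$. So $\ell=\ell'\circ\alpha_f\circ\alpha_f$, which has the form $\tau(\cdot\,h)$ with $h\in A^\infty$. Thus $\partial_X=[h,\cdot\,]$. Taking adjoints shows that $\partial_{\bar X}$ is inner too. \qed

The next lemma is the main step. Its first half uses an idea familiar from Kharchenko's work on differential identities \cite{Kh}: an identity of lowest order yields an inner derivation. Its second half turns an approximation into an estimate, with no Diophantine hypothesis.

\begin{lem}\label{key}
Let $b\in A^\infty$ lie in a finite dimensional $G$-invariant subspace, and let $p$ be a linear form on $\fg$ which vanishes on $\fk$. For every $q\geq1$ there is $C$ such that
\[
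|p(Y)\psi(b)|\le C|Y|^q\|\psi\|
\]
for all $Y\in\fg$ with $|Y|\le1$ and all $\exp(Y)$-traces $\psi$.
\end{lem}
\pf Let $V$ be the Banach space of polynomial maps $\fg\to\cH^s$ of degree less than $2q$. The group acts by $(\pi_gF)(Z)=U_gF(\Ad_g^{-1}Z)$. Let $\cC\subset V$ be spanned by the Taylor polynomials of the functions
\begin{equation}\label{tw}
Z\mapsto P(Z)\big(a\,\alpha_{\exp Z}(y)-ya\big),
\end{equation}
where $a,y\in A^\infty$ and $P$ is a scalar polynomial of degree less than $2q$. The operator $\pi_g$ replaces $(P,a,y)$ by $(P\circ\Ad_g^{-1},\alpha_ga,\alpha_gy)$, so $\cC$ is invariant. Put $F_0=p\otimes b$.

{\it Step 1: $F_0$ lies in $\overline\cC$.} For $w\in S^j(\fk_\C)$ with $j<2q$, let $\ell_w(F)$ be the corresponding derivative at $0$ of the function $Z\mapsto\tau(F(Z)e^{h_Z})$ on $\fk$. Then $\ell_w$ annihilates $\cC$, because $\tau(\cdot\,e^{h_Z})$ is an $\exp(Z)$-trace. It also annihilates $F_0$. By Hahn--Banach it suffices to write each $\ell\in\cC^\perp$ as a sum of such functionals.

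Let $j$ be the highest degree on which $\ell$ is nonzero. Take $P$ homogeneous of degree $j$ in (\ref{tw}). Lemma \ref{inner}(i) gives $\ell(P\otimes a)=\langle w,P\rangle\tau(a)$ for some $w\in S^j(\fg_\C)$. If $j\geq1$, take next $P$ homogeneous of degree $j-1$. Define $X\in\fg_\C$ by $p'(X)=\langle w,p'P\rangle$ for linear forms $p'$. We get
\[
\tau(a\,\partial_Xy)=\ell\big(P\otimes(ya-ay)\big),
\]
so $X\in\fk_\C$ by Lemma \ref{inner}(ii). Thus $w$ annihilates $p'P$ whenever $p'$ vanishes on $\fk$, which means that $w\in S^j(\fk_\C)$. Now $\ell-\ell_w$ vanishes in degrees $\geq j$, and we proceed by induction.

{\it Step 2: the estimate.} The orbit of $F_0$ spans a finite dimensional space $V_0\subset\overline\cC$. Choose a smooth compactly supported probability density $f$ such that $\Theta=\pi(f)$ is invertible on $V_0$. The operator $\Theta$ is compact on $V$, since its matrix entries map $\cH^s$ into $\cH^\infty$.

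The functional $\psi$ annihilates the value at $Y$ of each function (\ref{tw}). By Taylor's theorem, for $c\in\cC$,
\[
|\psi((\pi_gc)(Y))|\le C_c(1+\|\Ad_g^{-1}\|)^{l}\,|Y|^{2q}\|\psi\|,
\]
where $l$ depends only on $s$ and $q$. Hence there is $R\ge2$, {\it independent of $c$}, such that for all $j$
\begin{equation}\label{growth}
|\psi((\Theta^jc)(Y))|\le C_c'R^j|Y|^{2q}\|\psi\| .
\end{equation}
Enlarge $R$ so that $\|(\Theta|_{V_0})^{-1}\|\le R$. Let $\Pi$ be the Riesz projection of $\Theta$ for the eigenvalues of modulus at least $R^{-3}$. It has finite rank, and $\|\Theta^j(1-\Pi)\|\le CR^{-3j}$. It is the identity on $V_0$, so $V_0\subset\Pi\overline\cC=\Pi\cC$. Choose a linear map $\sigma:V_0\to\cC$ with $\Pi\sigma=\mathrm{id}$.

The vectors $c_j=\sigma\Theta^{-j}F_0$ lie in a fixed finite dimensional subspace of $\cC$ and have norm $O(R^j)$. They satisfy $F_0=\Theta^jc_j-\Theta^j(1-\Pi)c_j$. By (\ref{growth}),
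\[
|\psi(F_0(Y))|\le C\big(R^{2j}|Y|^{2q}+R^{-2j}\big)\|\psi\| .
\]
For $Y\neq0$, choose $j$ with $R^{2j}$ comparable to $|Y|^{-q}$. \qed

\begin{prop}\label{local}
Let $M$ be a factor, and let $K_\epsilon=\exp\{X\in\fk:|X|<\epsilon\}$ with $\epsilon$ small. Let $dk$ be left Haar measure on the subgroup with Lie algebra $\fk$. Then\\
(i) $\chi(B_r\setminus K_\epsilon)=O(r^q)$ as $r\to0$;\\
(ii) there is $v>0$ such that $\tau(a\,S(dk)b)=v\,\tau(au_k)\tau(u_k^*b)\,dk$ on $K_\epsilon$.
\end{prop}
\pf (i) For $g\notin K_\epsilon$ near $e$, write $g=\exp X\exp Y$ with $X\in\fk$, $0\ne Y\perp\fk$ and $|X|+|Y|\le C|g|$. Then $\psi=\phi_g(\cdot\,e^{-h_X})$ is an $\exp(Y)$-trace of norm $O(\|\phi_g\|)$, and
\[
1=\psi(e^{h_X})=\sum_{j<q}\psi(h_X^j)/j!+O(|X|^q\|\psi\|).
\]
The powers $h_X^j$ with $j<q$ lie in a fixed finite dimensional invariant space. Apply Lemma \ref{key}, with exponent $q+1$, to a basis of this space and to a basis of the forms $p$. Dividing by $|Y|$, we obtain $1\le C|g|^q\|\phi_g\|$. Square this and integrate, using Lemma \ref{dis}.

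(ii) Take $\epsilon$ so small that $\tau(u_k)\ne0$ on $K_\epsilon$. By Lemma \ref{inner}(i), every $k$-trace is a multiple of $\tau(\cdot\,u_k)$. Lemma \ref{dis} and the selfadjointness of $S$ therefore give
\[
\tau(a\,S(dk)b)=\tau(au_k)\tau(u_k^*b)\,d\mu(k),\qquad d\mu=|\tau(u_k)|^{-2}d\chi|_{K_\epsilon}.
\]
Since $U_{k'}=L_{u_{k'}}R_{u_{k'}^*}$, we have $\chi(f(k'^{-1}\cdot))=\tau(u_{k'}S(f)u_{k'}^*)$. Also $u_{k'}u_k$ is a scalar multiple of $u_{k'k}$. Hence $\mu$ is invariant under small left translations, and $d\mu=v\,dk$.

Let $f$ be a smooth probability density on $B_{r/2}$ with $\|f\|_\infty\le Cr^{-n}$. Then $1\le\|U(f)\|_{HS}^2=\chi(f^**f)\le Cr^{-n}\chi(B_r)$. By (i), this excludes $v=0$. \qed

\begin{rem}\rm
The error in (i) need not vanish. Let $u$ be one of the two generators of an irrational rotation algebra $A_\theta$. Let $\C\rtimes\T^2$ act, with $\T^2$ acting as usual and $z\in\C$ acting by $\Ad e^{i(zu+\bar zu^*)}$. Then $\fk=\C$, and Poisson summation gives $\chi=\sum_{j\in\mathbb Z}J_j(2|z|)^2\,dz\otimes\delta_{(0,j\theta)}$, where $J_j$ is the Bessel function.
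\end{rem}

\section{Dimension and Weyl's law}

The invariant part of the centre of $M$ is finite dimensional and lies in $A$. So the system is a finite direct sum of systems in which $G$ acts ergodically on the centre of $M$. We assume this ergodicity from now on.

\begin{lem}\label{ind}
The system $M$ is induced from an action of a closed cocompact subgroup $H$ on a finite factor $(P,\tau_P)$. The action of the identity component $H_0$ on $P$ is discrete. For $a\in M$ and $f\in C_c^\infty(G)$,
\begin{equation}\label{indtr}
\Tr(aU(f))=\int_{G/H}\md(x)^{-1}\Tr\big(a(x)\,U^P(f^x|_H)\big)\,d\dot x ,
\end{equation}
where $U^P$ is the representation of $H$ on $L^2(P)$.
\end{lem}
\pf Each $\alpha_f$ maps the centre of $M$ into the centre $C(\mathcal X)$ of $A$. So the former is $L^\infty(\mathcal X,\tau)$. For $x\in\mathcal X$, Lemma \ref{dom} bounds the image of $1_Q\,dg$ under $g\mapsto g^{-1}x$ by $C_Q\tau$. Thus every orbit has positive measure. By ergodicity there is only one orbit, and $\mathcal X=G/H$ with an invariant probability measure $d\dot x$.

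By Takesaki's theorem \cite[\S10]{Ta}, a system with an equivariant copy of $L^\infty(G/H)$ in its centre is induced from $H$. So $M$ consists of the bounded $H$-equivariant functions $a:G\to P$. Here $P$ is a factor because $L^\infty(G/H)$ is the whole centre, and it is finite because $M$ is. We have $\tau(a)=\int\tau_P(a(x))\,d\dot x$, and $U$ is induced from $U^P$.

A local section of $G\to G/H$ and a fixed cutoff function give a map $L^2(P)\to\cH$. It is a multiple of an isometry, and it is bounded for the first Sobolev norms. So the action of $H_0$ is discrete.

The operator $U(f)$ has the kernel $\md(y)^{-1}\int_Hf(xhy^{-1})U_h^P\,dh$. This is continuous with Hilbert--Schmidt values. Composing two kernels proves (\ref{indtr}) for $f=f_1*f_2$. Every $f\in C_c^\infty(G)$ is a finite sum of such products \cite{DM}. \qed

Let $\fk$ now denote the ideal of section 4 for the action of $H_0$ on $P$, and put
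\[
m=\dim\fk,\qquad d=n-m .
\]
In (\ref{indtr}) we let $x$ run over a relatively compact Borel section $\Sigma\subset G$. If $f$ is supported near $e$, then $f^x|_H$ is supported near $e$ in $H_0$, uniformly in $x$. So Proposition \ref{local} applies to the integrand.

\begin{thm}\label{main}
Let $G$ be any connected Lie group. Suppose that $D$ has compact resolvent and that $G$ acts ergodically on the centre of $M$.\\
(i) There are $c_j\in M$, with $c_0$ positive, central and invertible, such that
\[
\Tr(ae^{-tD^2})\sim\sum_{j\ge0}t^{j-d/2}\,\tau(ac_j)\qquad(t\downarrow0,\ a\in M).
\]
(ii) If $d=0$, then $A$ is finite dimensional. If $d\ge1$, then
\[
\cN(\lambda)=\frac{\tau(c_0)}{\Gamma(1+d/2)}\,\lambda^d+O(\lambda^{d-1}).
\]
\end{thm}
\pf (i) Cut off the Fourier transform of the function $\lambda\mapsto e^{-t\lambda^2}$ to a small interval about $0$. This changes the function by $O(t^q)$ in the Schwartz space. By Theorem \ref{crit} it changes $e^{-tD^2}$ by $O(t^q)$ in trace norm. By (\ref{transfer}) the new operator is $U(p_t)$, with $p_t$ supported near $e$. The local heat expansion on $G$ \cite[Ch.~2]{BGV} gives
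\[
\operatorname{tr}p_t(g)\sim(4\pi t)^{-n/2}e^{-|g|^2/4t}\sum_jt^jb_j(g),\qquad b_0(e)=N .
\]
Insert this in (\ref{indtr}). By (\ref{CSch}) and Proposition \ref{local}(i), the complement of $K_\epsilon$ contributes $O(t^q)$. By Proposition \ref{local}(ii), what remains is
\[
v\int_\Sigma\md(x)^{-1}\int_{K_\epsilon}\operatorname{tr}p_t(xkx^{-1})\,\tau_P(a(x)u_k)\,\overline{\tau_P(u_k)}\,dk\,d\dot x .
\]
The function $|xkx^{-1}|^2$ has a nondegenerate minimum at $k=e$, uniformly in $x$. Laplace's method gives an expansion in the powers $t^{j+(m-n)/2}$, with coefficients of the stated form. The leading one is the integral of $\tau_P(a(x))$ against a function of $x$ bounded between two positive constants.

(ii) For $d=0$ the heat trace is bounded, so $\cH$ is finite dimensional. Let $d\ge1$. By Lemma \ref{basic} it suffices to prove that the counting function of the eigenvalues $\lambda_i$ of $\Delta^{1/2}$ is $c\lambda^d+O(\lambda^{d-1})$. Part (i) then identifies the constant. We use the wave equation method of \cite[\S\S17.4--17.5]{Ho}.

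Choose an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and with $\hat\rho$ supported in a small interval. Put $F=1_{[-\lambda,\lambda]}*\rho$ and $F_j(r)=(-\frac1{2r}\frac d{dr})^jF(r)$. Then $F(\Delta^{1/2})=U(k_F)$. The Hadamard parametrix for $\cos(t\Delta_G^{1/2})$, taken to a high order $J$, gives
\begin{equation}\label{had}
k_F(g)=\sum_{j\le J}\theta_j(g)\,(2\pi)^{-n}\int_{\R^n}e^{iy\cdot\xi}F_j(|\xi|)\,d\xi+O(1).
\end{equation}
Here $\theta_j\in C_c^\infty(G)$ are supported near $e$, and $y$ is any vector with $|y|=|g|$. The error is bounded in $\lambda$ because the remainder in the parametrix is $O(|t|)$, while $|\hat F(t)|\le C/|t|$.

Write $\chi=\int_\Sigma\chi^x\,d\dot x$ according to (\ref{indtr}). Foliate a neighbourhood of $e$ by the right cosets of the subgroup with Lie algebra $\Ad_x\fk$. Apply the Morse lemma with parameters along the leaves, and then the Morse lemma transversally. We obtain coordinates $y=(z,w)\in\R^d\times\R^m$ in which the leaves are $\{z=\text{const}\}$ and $|g|^2=|z|^2+|w|^2$. Locally these can be chosen smooth in $x$, so all bounds below are uniform on $\Sigma$.

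Differentiating $f$ by the right invariant field of $\Ad_xX$, for $X\in\fk$, multiplies $U^P(f^x|_H)$ by $L_{h_X}-R_{h_X}$. By Proposition \ref{pos}, all $w$-derivatives of $\chi^x$ are therefore measures of bounded mass near $e$. This has two consequences. With $\xi=(\zeta,\omega)$,
\[
|\chi^x(\theta_je^{iy\cdot\xi})|\le C(1+|\omega|)^{-q}.
\]
Also $\theta_0\chi^x=\nu_w(dz)\,dw$, where $w\mapsto\nu_w$ is Lipschitz in total variation, by Fourier inversion in $w$.

Since $0\le|\xi|-|\zeta|\le|\omega|$, we have
\[
\big|F(|\xi|)-1_{\{|\zeta|\le\lambda\}}\big|+\sum_{1\le j\le J}|F_j(|\xi|)|\le C(1+|\omega|)^q\big(1+\big||\zeta|-\lambda\big|\big)^{-q}.
\]
Integrating (\ref{had}) against $\chi^x$ now gives
\begin{equation}\label{slice}
\chi^x(k_F)=(2\pi)^{-d}\int\Big(\int_{|\zeta|\le\lambda}e^{iz\cdot\zeta}\,d\zeta\Big)\,d\nu_0(z)+O(\lambda^{d-1}).
\end{equation}
Compare $\nu_0$ with the average of $\nu_w$ over $|w|<r^2$. By Proposition \ref{local}(i),
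\[
|\nu_0|\{0<|z|<r\}\le Cr^2+Cr^{-2m}\chi^x(B_{2r}\setminus\{z=0\})=O(r^2).
\]
So $\int_{z\ne0}|z|^{-1}d|\nu_0|$ is bounded. The inner integral in (\ref{slice}) is at most $C\lambda^{d-1}/|z|$ in modulus. Hence only the atom at $z=0$ contributes beyond $O(\lambda^{d-1})$. Integrating over $x$, we get $\sum_iF(\lambda_i)=c\lambda^d+O(\lambda^{d-1})$.

Subtract this formula at $\lambda-1$ from the one at $\lambda+2$. As $\rho\ge0$ and $\int_{-1}^1\rho>0$, the interval $[\lambda,\lambda+1]$ contains $O(\lambda^{d-1})$ eigenvalues. Therefore $\sum_i|F(\lambda_i)-1_{[0,\lambda]}(\lambda_i)|=O(\lambda^{d-1})$. This completes the proof. \qed

\begin{rem}\label{hyper}\rm
For $d\ge1$, Karamata's theorem applied to (i) shows that the hypertrace is $\Tr_\omega(a(1+D^2)^{-d/2})=\tau(ac_0)/\Gamma(1+d/2)$, for every Dixmier trace.
\end{rem}

\section{A trace formula in maximal dimension}

In this section $d=n$, that is, $\fk=0$. By (\ref{indtr}) and Proposition \ref{local}, $\chi$ has an atom at $e$, and $\chi(B_r\setminus\{e\})=O(r^q)$. The operators $U(f)$ and $U_x^{-1}U(f)U_x=\md(x)^{-1}U(f^x)$ have equal traces. So the atom forces $G$ to be unimodular. Then $\chi$ is invariant under conjugation, and (\ref{indtr}) gives $S(\{e\})1=v1$, where now $v=\chi(\{e\})$.

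\medskip\noindent
Notation: $Tf=S(f)1$, $T'f=Tf-vf(e)1$, and $\|f\|_\chi$ is the norm of $L^2(\chi)$.

\medskip
We have $U_x^{-1}Tf=T(f^x)$, and likewise for $T'$. Differentiate in $x$, and use (\ref{CSch}) and $\cH^s\subset A$. This gives, for $r\leq1$,
\begin{equation}\label{small}
\|T'F\|\le Cr^q\|F\|_{C^s}\qquad(F\in C_c^\infty(B_r)).
\end{equation}

\begin{lem}\label{mult}
There is $l$ with the following property. If $F\in C_c^\infty(G)$ and $f\in L^2(\chi)$ are supported in one small ball of radius $r$, inside a fixed compact set, then
\[
\|S(F)Tf-vT(Ff)\|_2\le Cr^q\|F\|_{C^l}\|f\|_\chi .
\]
\end{lem}
\pf Pairing with $\tau(a\,\cdot)$ shows that $\sum_i\alpha_F(e_i)\alpha_g(e_i^*)=T(F(\cdot\,g))$. By (\ref{Sdef}) and Lemma \ref{dis},
\begin{align*}
\tau(a\,S(F)Tf)&=\sum_i\int f\phi_g\big(e_i^*a\,\alpha_F(e_i)\big)\,d\chi\\
&=v\,\tau(a\,T(Ff))+\int f\phi_g\big(a\,T'(F(\cdot\,g))\big)\,d\chi .
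\end{align*}
For $g$ in the doubled ball, $F(\cdot\,g)$ is supported in $B_{3r}$. Multiply the function $g\mapsto T'(F(\cdot\,g))$ by a cutoff supported in the doubled ball and equal to 1 on the given ball. Expand the product in a Fourier series $\sum\varepsilon_j(g)\beta_j$ in a chart, where $|\varepsilon_j|=1$. By (\ref{small}), applied to derivatives in $g$ of order up to $n+1$, we have $\sum\|\beta_j\|\le Cr^q\|F\|_{C^{s+n+1}}$. The last integral equals $\sum\tau(a\beta_jT(\varepsilon_jf))$. Now use (\ref{CSch}). \qed

\begin{lem}\label{below}
Every point of $G$ has a neighbourhood $O$ such that $\|Tf\|_2^2\ge\frac v2\|f\|_\chi^2$ for all real $f\in L^2(O,\chi)$.
\end{lem}
\pf Put $\mathcal Q(f,f')=\langle Tf,Tf'\rangle-v\langle f,f'\rangle_\chi$. Let $F$ be real and smooth, and let $F,f,f'$ be supported as in Lemma \ref{mult}. Since $S(F)$ is selfadjoint and $TF=S(F)1$, that lemma gives
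\begin{gather}
|\mathcal Q(Ff,f')-\mathcal Q(f,Ff')|\le Cr^q\|F\|_{C^l}\|f\|_\chi\|f'\|_\chi,\label{q1}\\
|\mathcal Q(F,F)|\le Cr^q\|F\|_{C^l}^2.\label{q2}
\end{gather}
We iterate the IMS localization formula of Schr\"odinger operator theory. For each $j$ choose real functions $\rho_{j,i}$ with $\sum_i\rho_{j,i}^2=1$, supported in balls of radius $2^{-j}$. We can arrange that their derivatives of order $k\le l$ are $O(2^{jk})$, and that at most $C_1$ of them meet any ball of radius $2^{1-j}$. For real $f$ supported in such a ball, (\ref{q1}) gives
\[
\mathcal Q(f,f)=\sum_i\mathcal Q(\rho_{j,i}f,\rho_{j,i}f)+O(2^{-j}\|f\|_\chi^2).
\]
Also $\sum_i\|\rho_{j,i}f\|_\chi^2=\|f\|_\chi^2$. Take $f$ smooth, and repeat the step on each piece with $j+1,j+2,\dots$. The errors add up to $O(2^{-j}\|f\|_\chi^2)$. After $k$ steps there are at most $C_1^k$ pieces, each supported in a ball of radius $2^{1-j-k}$ and of $C^l$ norm $O(k^l2^{kl})$. By (\ref{q2}) with $q$ large, their total contribution tends to zero. Hence $|\mathcal Q(f,f)|\le C2^{-j}\|f\|_\chi^2$. Take $j$ large and use the density of smooth functions. \qed

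\begin{thm}\label{selberg}
If $d=n$, there is a locally finite family of closed conjugacy classes $[\gamma]\cong G/G_\gamma$, each carrying an invariant measure, such that
\[
\Tr U(f)=\sum_{[\gamma]}\int_{G/G_\gamma}f(x\gamma x^{-1})\,d\dot x\qquad(f\in C_c^\infty(G)).
\]
In particular there is $r_0>0$ such that
\begin{equation}\label{exact}
\Tr(aU(f))=vf(e)\tau(a)\qquad(a\in M,\ f\in C_c^\infty(B_{r_0})),
\end{equation}
and the coefficients $c_j$ of Theorem \ref{main} are scalars.
\end{thm}
\pf For $E,B\subset G$ write $E^B=\{bgb^{-1}:b\in B,\ g\in E\}$. Fix $\gamma_0\in\supp\chi$ and a neighbourhood $O$ as in Lemma \ref{below}. Choose an open $O'\ni\gamma_0$ and a compact neighbourhood $B$ of $e$ with $O'^B\subset O$. Let $w$ be a continuous probability density supported in $B$. For compact $E\subset O'$ with $\chi(E)>0$, put
\[
f_E(g)=\Big(\frac1{\chi(E)}\int w(b)1_E(b^{-1}gb)\,db\Big)^{1/2}.
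\]
These are unit vectors of $L^2(O,\chi)$, and $\|f_E^x-f_E\|_\chi^2\le\|w(x\,\cdot)-w\|_{L^1}$. So the vectors $Tf_E$ are bounded, and $U_x\to1$ uniformly on them as $x\to e$. By Lemma \ref{basic} they form a precompact set. By Lemma \ref{below} the $f_E$ are precompact in $L^2(\chi)$, so their squares are uniformly integrable.

Since $f_E$ vanishes outside $E^B$, there is $c>0$ with $\chi(E^B)\ge c$ for all these $E$. Shrinking $E$ to a point gives $\chi(\gamma^B)\ge c$ for every $\gamma\in O'\cap\supp\chi$. Hence a maximal family of such points $\gamma_i$ with disjoint sets $\gamma_i^B$ is finite. The compact sets $\gamma_i^{B^{-1}B}$ cover $O'\cap\supp\chi$. Discarding those which miss $\gamma_0$, we see that near $\gamma_0$ the support lies in the class of $\gamma_0$.

So each class in $\supp\chi$ is open and closed in $\supp\chi$, and the restriction of $\chi$ to it is invariant. This proves the formula. In particular $e$ is isolated in $\supp\chi$, and (\ref{exact}) follows from (\ref{CSch}). \qed

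\section{Nontriviality of the K-homology class}

The algebra $A$ is separable by Lemma \ref{hs}. It is also nuclear. Indeed, for smooth $f\geq0$ the series $\alpha_f=\sum\tau(e_i^*\,\cdot)\alpha_f(e_i)$ converges absolutely. So $\alpha_f\otimes\mathrm{id}$ on $A\otimes_{\max}C$ factors through $A\otimes_{\min}C$, for any $C^*$-algebra $C$, and these maps approximate the identity. Thus left and right multiplication, together with $D$, define a class $\mathbf D\in KK^n(A\otimes A^\op,\C)$. Its restriction to $A$ is the class $[D]\in K^n(A)$ of the spectral triple.

As in Kasparov's duality for manifolds \cite{Ka}, the inverse class will be a Bott element near the diagonal. Formula (\ref{exact}) supplies the required neighbourhood of the diagonal.

\begin{thm}\label{PD}
If $d=n$, there is $\beta\in K_n(A^\op\otimes A)$ with
\[
\beta\otimes_{A^\op}\mathbf D=\pm1_A,\qquad \beta\otimes_A\mathbf D=\pm1_{A^\op}.
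\]
Consequently $\mathbf D$ induces isomorphisms $K_j(A^\op)\cong K^{j+n}(A)$, and $[D]$ has infinite order.
\end{thm}
\pf Let $B'\Subset B$ be the images under $\exp$ of two small open balls about $0$, with $BB^{-1}\subset B_{r_0}$. Define a map of Hilbert $A$-modules $W:L^2(B)\otimes A\to\cH\otimes A$ by
\[
W(f\otimes a)=v^{-1/2}\sum_ie_i\otimes\alpha_f(e_i^*)a\qquad(f\in C_c^\infty(B)).
\]
For $b\in A$, (\ref{exact}) gives
\[
\tau\big(b\,\langle W(f\otimes1),W(f'\otimes1)\rangle\big)=v^{-1}\Tr\big(b\,U(\bar f)U(\bar f')^*\big)=\tau(b)\int\bar ff' .
\]
So $W$ is an isometry. It has the adjoint given by
\begin{equation}\label{Wstar}
W^*(x\otimes a)(g)=v^{-1/2}\alpha_g(x)a\qquad(x\in A^\infty).
\end{equation}
Hence $\kappa(f)=WfW^*$ is a $*$-homomorphism on $C_0(B')$. For $f\in C_c^\infty(B')$, comparing matrix coefficients gives
\[
\kappa(f)=v^{-1}\sum_iR_{e_i^*}\otimes\alpha_f(e_i).
\]
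So $\kappa$ takes values in $A^\op\otimes A$. Let $\beta$ be the image under $\kappa$ of the Bott generator of $K_n(C_0(B'))$.

Up to sign, $\beta\otimes_{A^\op}\mathbf D$ is the product of that generator with the class
\[
\eta=(\mathrm{id}\otimes\kappa)^*(\mathbf D\otimes1_A)\in KK^n(A\otimes C_0(B'),A).
\]
Represent $\eta$ on $\cH\otimes\C^N\otimes A$ by $F(D)\otimes1$. Here $F$ is odd, tends to $\pm1$ at $\pm\infty$, and $\hat F$ has small support. By (\ref{Wstar}), $a\otimes f$ acts as $W\tilde afW^*$, where $\tilde a$ is multiplication by $g\mapsto\alpha_g(a)$. We may therefore compress the cycle by $W$ without changing its class.

The right side of (\ref{Wstar}) makes sense on all of $G$, and it intertwines $U$ with right translation. Let $D'$ be the Dirac operator on $G$ formed from right translations. By (\ref{transfer}), $fW^*F(D)=fF(D')W^*$ for $f\in C_0(B')$, provided $\supp\hat F$ is small enough. Since $W^*W=1$, the compressed operator agrees over $B'$ with $F(D')\otimes1$.

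Thus $\eta$ is the pullback of $[D'|_{B'}]\otimes1_A$ under the automorphism $\Phi\mapsto(g\mapsto\alpha_g(\Phi(g)))$ of $C_0(B',A)$. Contracting $B'$ to $e$ joins this automorphism to the identity. The Dirac class of a ball pairs with the Bott generator to give $\pm1$. This proves the first identity.

Apply the same argument to $A^\op$, which has the same $\cH$ and $D$. After flipping the tensor factors, $\kappa(f)$ is replaced by $\kappa(\check f)$, where $\check f(g)=f(g^{-1})$. This is seen by pairing with $\tau(x\,\cdot)\otimes\tau(y\,\cdot)$ and using $\tau(x\alpha_f(y))=\tau(y\alpha_{\check f}(x))$. Inversion changes the Bott generator only by a sign, so the second identity holds.

Finally, $[D]$ is the image under duality of $[1]\in K_0(A^\op)$. This class has infinite order because $\tau(1)=1$. \qed

\begin{rem}\rm
The hypothesis $d=n$ cannot be omitted. Let $M$ be a factor with $d<n$. After an orthogonal change of basis, $X_1\in\fk$. Then $D$ is a bounded perturbation of an operator which anticommutes with $\gamma_1$, so $[D]=0$. Hence, for factors, $[D]\ne0$ iff $d=n$. We do not determine $[D]$ when $d<n$ and $M$ is not a factor.
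\end{rem}

\begin{cor}
For every quantum Heisenberg manifold and every basis of the Heisenberg Lie algebra, $D$ gives a spectral triple with $\cN(\lambda)=c\lambda^3+O(\lambda^2)$, $c>0$. Its hypertrace is a positive multiple of $\tau$. It satisfies Poincar\'e duality, and $[D]$ has infinite order in $K^1$.
\end{cor}
\pf The $L^2$ norm on Rieffel's function space and the formula for the action do not involve $\hbar$ \cite[\S2]{CS}. So $U$ is equivalent to the representation on $L^2$ of the classical Heisenberg manifold. There $\Delta$ is an elliptic operator on a closed 3-manifold. Thus the system is discrete and ergodic, with $d=3=n$. Apply Theorems \ref{main}, \ref{selberg} and \ref{PD}, and Remark \ref{hyper}. \qed

\begin{rem}\rm
The restriction on the basis in \cite[Proposition 3.1]{CS} and the rational independence in \cite[Lemma 3.7]{CS} are therefore unnecessary. In \cite[Proposition 7.8]{CS}, nontriviality is deduced from the pairing of a scalar unitary with the Dirac operator of $\T^3$. That pairing is zero, and the proof above does not use it.
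\end{rem}

\end{document}
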